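\documentclass{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem*{efimov}{Efimov's Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollaryB}{Corollary B}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\va}{\varphi}

\begin{document}

\title[A short proof of Efimov's theorem for immersed ends]
{A short proof of Efimov's theorem for immersed ends in $\mathbb{R}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that a complete $C^2$ surface in $\R^3$ with
compact boundary and Gaussian curvature $K\le-\kappa<0$ has finite total curvature.
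This result, due to Mendon\c ca and to G\'alvez, Mart\'\i nez and Teruel, contains
Efimov's Theorem, and its known proofs quote the main lemma of Efimov's work. Here that
lemma is proved as well. It follows from an elementary inequality which bounds the
length of a shortest path in a flat disc in terms of the area and of the variations of
the two coordinates along two unrelated paths.
\end{abstract}

\maketitle

Hilbert (\cite{Hi}) showed in 1901 that the hyperbolic plane has no isometric immersion
in $\R^3$. The case of variable curvature, raised by Cohn-Vossen (\cite{CV}) in 1936,
was settled in 1964 by Efimov (\cite{Ef}):

\begin{efimov}
A complete surface without boundary which is $C^2$ immersed in $\R^3$ cannot have
Gaussian curvature $K\le-\kappa$ for a constant $\kappa>0$.
\end{efimov}

The heart of Efimov's proof is a lemma on gradient maps defined on the concave side of
a parabola. The detailed account of the proof by Klotz Milnor (\cite{Mi}) runs to
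seventy pages. Schlenker (\cite{Sc}) found an argument that works in curved ambient
spaces, but it requires a $C^3$ immersion and a bound on the gradient of the curvature.
Other developments are surveyed in \cite{Al}.

In 2014 Mendon\c ca (\cite{Me}) and, independently, G\'alvez, Mart\'\i nez and Teruel
(\cite{GMT}) extended the theorem to surfaces with compact boundary. Both papers take
Efimov's lemma from the literature and adapt the global part of his argument. Our
purpose is to prove their theorem from the beginning, in a few pages.

\begin{theoremA}
Let $M$ be a connected surface whose boundary is compact, possibly empty. Let
$\va:M\to\R^3$ be a $C^2$ immersion whose induced metric is complete. If
$K\le-\kappa$ for some constant $\kappa>0$, then $\int_M|K|<+\infty$.
\end{theoremA}

Complete means that $M$, boundary included, is a complete metric space for the induced
distance. Since $\va$ is only $C^2$, the curvature $K$ is understood as the determinant
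of the shape operator. Theorem A has the following consequence, which is also contained
in \cite{GMT}.

\begin{corollaryB}
Let $M$ be a connected complete surface without boundary, $C^2$ immersed in $\R^3$. If
$K\le-\kappa<0$ outside a compact set, then $M$ has finite area.
\end{corollaryB}

A complete simply connected $C^2$ surface without boundary and with $K<0$ has infinite
area (see \cite{Mi}). So Corollary B, applied to the universal covering, gives Efimov's
Theorem. This fact about area plays no part in the proof of Theorem A.

\begin{remark}
The general plan is Efimov's: pull back the metric of the sphere by the Gauss map, rule
out concave boundary points by means of a planar gradient map, deduce convexity, and
bound the area. Lemma \ref{parabola} below is a form of his main lemma. The curves in
Lemma \ref{cap} take the place of his chains of asymptotic arcs, and the bound on the
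area of the gradient image occurs in his argument too. The induction in Lemma
\ref{distance} follows \cite{Mi}, \cite{Me} and \cite{GMT}, and the passage from
boundedness to precompactness and finite area follows \cite{Me}.
\end{remark}

\begin{remark}
To our knowledge, what is new is Lemma \ref{twopaths} and the proof of the main lemma
that it gives after a parabolic rescaling. Behind Lemma \ref{twopaths} lies the
principle that a Euclidean shortest path in a simply connected flat domain is also
shortest for other norms. For polygonal domains this is known in computational
geometry; see Hershberger and Snoeyink (\cite{HS}). The global part is shorter too:
the families of spherical domains in \cite{Me} and \cite{GMT} are replaced by a single
maximum argument in a triangle (Lemma \ref{triangle}).
\end{remark}

\section{\bf Notations}

We write $\al$ for the metric induced by $\va$, and $\nu$ for the round metric of the
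unit sphere $S^2$. The length, distance, area and open balls of a metric $\om$ are
denoted by $L_\om$, $d_\om$, $A_\om$ and $B_\om(P,r)$.

Points of $\R^2$ are written $z=(x,y)$, and paths in the plane are Lipschitz. If $F$
is a $C^1$ map into $\R^2$, then $L_F(\g)$ is the Euclidean length of $F\circ\g$. If
$p$ is a $C^1$ function, then $\int_\g|dp|$ is the total variation of $p\circ\g$. A
$C^2$ function $u$ on an open subset of $\R^2$ is called {\it admissible} if
$$-1\le\det\nabla^2u<0.$$

\section{\bf An idea of the proof of Theorem A}

We rescale so that $\kappa=1$, pass to the orientable double cover if $M$ is not
orientable, and remove a small open disc if $\p M$ is empty. These operations preserve
the hypotheses and do not affect the finiteness of the total curvature. So throughout
the proof we assume that $K\le-1$, that $\p M\ne\emptyset$, and that there is a $C^1$
Gauss map $N:M\to S^2$. Since $dN$ is everywhere invertible, $\be=N^*\nu$ is a
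continuous Riemannian metric on $M$, and
\begin{equation}\label{area}
A_\be(M)=\int_M|K|\,dA_\al.
\end{equation}
We set $\de(P)=d_\be(P,\p M)$.

The metric $\be$ is locally spherical, but in general it is incomplete. The main task
is to show that, away from $\p M$, two sides of a geodesic triangle can nevertheless be
closed up by a third. The finiteness of $A_\be(M)$ follows quickly from this.

We try to invert $N$ over the triangle, sweeping it out by parabolas. At the first
point $z_*$ where this fails, the inverse is known on the concave side of a parabola
through $z_*$. There the surface is described by the gradient $(p,q)$ of an admissible
function. It is easy to find a path on which $p$ varies little, and another one on
which $q$ varies little. Lemma \ref{twopaths} then produces a single path on which both
vary little. After rescaling, this shows that a point at depth $t$ from the parabola
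can be moved to depth $4t$ by a path of $\al$-length $O(\sqrt t)$. These lengths form a
geometric series, so the inverse of $N$ stays bounded near $z_*$. By completeness it
reaches $z_*$ after all.

\section{\bf Some basic facts}

We will quote two textbook theorems. The first is the Hopf--Rinow theorem for length
spaces (\cite[Section 2.5]{BBI}): in a complete locally compact length space, such as
$(M,d_\al)$, closed bounded sets are compact. The second is the area formula in one
variable (\cite[Section 3.3]{EG}): if $g$ is a Lipschitz function on a compact interval
$I$ and $E\subset I$ is measurable, then
\begin{equation}\label{banach}
\int_E|g'(t)|\,dt=\int_\R\#\{t\in E\mid g(t)=c\}\,dc.
\end{equation}
Call $c$ a {\it regular value} of $g$ if every $t$ with $g(t)=c$ is an interior point
of $I$ at which $g'(t)$ exists and is nonzero. Applying (\ref{banach}) to the set of
points where this fails, we see that almost every $c$ is regular.

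After a rotation of $\R^3$, any open hemisphere is parametrized by
$$n:\R^2\to S^2,\qquad n(z)=\frac{(z,-1)}{\sqrt{1+|z|^2}}.$$
This map sends line segments to arcs of great circles.

\begin{lemma}\label{lift}
Let $O\in M-\p M$ and $N(O)=n(a)$. Let $U$ be the set of $z\in\R^2$ for which the path
$t\mapsto n(a+t(z-a))$, $0\le t\le1$, has a lift by $N$ to $M-\p M$ starting at $O$.
Let $\si(z)$ be the end point of this lift. Then $U$ is open, and $\si:U\to M-\p M$ is
a $C^1$ map with $N\circ\si=n$.
\end{lemma}

\begin{proof}
Lifts are unique because $N$ is a local diffeomorphism. Given $z\in U$, divide its lift
into consecutive arcs lying in open sets $V_1,\dots,V_k\subset M-\p M$ on which $N$ is
injective. If $w$ is near $z$, the corresponding arcs of the path of $w$ lie in the
sets $N(V_i)$, and their junctions lie in the sets $N(V_i\cap V_{i+1})$. So their lifts
fit together. Hence $w\in U$ and $\si(w)=(N|_{V_k})^{-1}(n(w))$.
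\end{proof}

The next lemma is the classical Legendre transformation.

\begin{lemma}\label{legendre}
In the setting of Lemma {\rm\ref{lift}} there is an admissible function $u$ on $U$ such
that every path $\g$ in $U$ satisfies
$$L_\al(\si\circ\g)\le\max_\g\sqrt{1+|z|^2}\;L_{\nabla u}(\g).$$
\end{lemma}

\begin{proof}
Write $\va\circ\si=(F,f)$, with $F:U\to\R^2$ and $f:U\to\R$. Since $n(z)$ is normal to
the surface, $df=\langle z,dF\rangle$. Hence $u=\langle z,F\rangle-f$ satisfies
$\nabla u=F$, and so $u$ is $C^2$. Also $|d(\va\circ\si)|^2\le(1+|z|^2)|dF|^2$. This
gives the inequality, and shows that $F$ is a local diffeomorphism. Locally the surface
is the graph of $g=f\circ F^{-1}$, and $\nabla g=F^{-1}$. Therefore
$\nabla^2g=(\nabla^2u)^{-1}$ at corresponding points. The formula
$K=\det\nabla^2g/(1+|\nabla g|^2)^2$ now gives
$$\det\nabla^2u=\frac1{K(1+|z|^2)^2}\in[-1,0).\qedhere$$
\end{proof}

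\begin{lemma}\label{affine}
Let $\Phi$ be an affine bijection of $\R^2$ and let $u$ be admissible on $W$. Then
$v=|\det d\Phi|^{-1}\,u\circ\Phi$ is admissible on $\Phi^{-1}(W)$, and
$L_{\nabla u}(\Phi\circ\g)\le\|d\Phi\|\,L_{\nabla v}(\g)$ for every path $\g$ in
$\Phi^{-1}(W)$.
\end{lemma}

\begin{proof}
We have $\det\nabla^2v=(\det\nabla^2u)\circ\Phi$ and
$(\nabla u)\circ\Phi=|\det d\Phi|\,(d\Phi^{\top})^{-1}\nabla v$. In dimension two the
matrix $|\det d\Phi|\,(d\Phi^{\top})^{-1}$ has the same singular values as $d\Phi$.
\end{proof}

\section{\bf Proof of Theorem A}

The first three lemmas take place in the plane.

\begin{lemma}\label{twopaths}
Let $D\subset\R^2$ be a compact convex domain with piecewise smooth boundary, and let
$F=(p,q)$ be a $C^1$ local diffeomorphism defined near $D$. Let $S\subset\p D$ be a
closed arc, and let $\g_1,\g_2$ be paths in $D$ from a point $o$ to $S$. Then there is
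a path $\Gamma$ in $D$ from $o$ to $S$ with
$$L_F(\Gamma)\le1+\int_{\g_1}|dp|+\int_{\g_2}|dq|+2\int_D|\det dF|.$$
\end{lemma}

\begin{proof}
On $D$ the length $L_F$ is comparable to Euclidean length. By the Arzel\`a--Ascoli
theorem, some path $\Gamma:[0,l]\to D$ from $o$ to $S$ minimizes $L_F$. We parametrize
it so that $F\circ\Gamma$ has unit speed, and we may assume that $l>1$.

Let $c$ be a regular value of $p\circ\Gamma$ and of the restrictions of $p$ to the
smooth arcs of $\p D$. Then $D\cap\{p=c\}$ is a compact one-dimensional manifold which
is transversal to $\p D$ and avoids the corners. On each of its components $q$ is
strictly monotone, since $dF$ is invertible. Thus each component $\la$ is an arc with
its ends on $\p D$, and $F$ maps it injectively onto a line segment. The arc $\la$ cuts
$D$ into two parts, and near $\la$ the function $p-c$ has opposite signs on them.

The path $\Gamma$ meets $\la$ at most once. Indeed, suppose that $\Gamma(t_1)$ and
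$\Gamma(t_2)$ lie on $\la$, with $t_1<t_2$. Comparison with the subarc of $\la$ between
these points gives $t_2-t_1\le|F(\Gamma(t_2))-F(\Gamma(t_1))|$. So $F\circ\Gamma$ is
straight on $[t_1,t_2]$, and $p\circ\Gamma\equiv c$ there. This is impossible for a
regular value.

Now suppose that $\Gamma$ meets $\la$ at a time $t\le l-1$. As $p\circ\Gamma-c$ changes
sign at $t$, the arc $\la$ separates $o$ from $\Gamma(l)\in S$. There are two cases.
\begin{enumerate}
\item If $\la$ misses $S$, then it separates $o$ from the whole of the connected set
$S$. Hence $\g_1$ meets $\la$.
\item If $\la$ meets $S$, then we can reach $S$ by following $\Gamma$ up to time $t$
and continuing along $\la$. Hence $L_F(\la)\ge l-t\ge1$.
\end{enumerate}
Different times $t$ give different components $\la$. Therefore, for almost every $c$,
$$\#\{t\le l-1\mid p(\Gamma(t))=c\}\le\#\{s\mid p(\g_1(s))=c\}
+L_F\bigl(D\cap\{p=c\}\bigr).$$
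We integrate in $c$. For the first two terms we use (\ref{banach}), and for the last we
use Fubini's theorem in the local coordinates $(p,q)$. The result is
$$\int_0^{l-1}|(p\circ\Gamma)'|\,dt\le\int_{\g_1}|dp|+\int_D|\det dF|.$$
The same argument applies to $q$ and $\g_2$, with the same path $\Gamma$. Since
$|(p\circ\Gamma)'|+|(q\circ\Gamma)'|\ge1$ almost everywhere, the sum of the two
inequalities proves the lemma.
\end{proof}

From now on $D$ and $S$ denote the following parabolic cap and its curved side:
$$D=\{x\ge-\tfrac12,\ x+y^2\le3\},\qquad S=\{x\ge-\tfrac12,\ x+y^2=3\}.$$
Note that $0$ is an interior point of $D$, and that $|z|\le3$ and $|y|<2$ on $D$.

\begin{lemma}\label{cap}
There is an absolute constant $C$ with the following property. If $\Phi$ is an affine
bijection of $\R^2$ and $u$ is admissible near $\Phi(D)$, then $\Phi(0)$ is joined to
$\Phi(S)$ by a path $\Gamma$ in $\Phi(D)$ with $L_{\nabla u}(\Gamma)\le C\|d\Phi\|$.
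\end{lemma}

\begin{proof}
By Lemma \ref{affine} it suffices to find a bound, independent of $u$, for one
particular $\Phi$. We take $\Phi(x,y)=(4x+y,4x-y)$, and we set $D'=\Phi(D)$,
$S'=\Phi(S)$ and $R=\operatorname{diam}D'$. With this choice
\begin{equation}\label{quadrant}
\p D'-S'\subset\{x<0,\ y<0\}.
\end{equation}
Write $\nabla u=(p,q)$. At each point there is a number $h$ such that
\begin{equation}\label{cone}
|h\,u_{xx}+u_{xy}|<2.
\end{equation}
If $u_{xx}\ne0$, we can make the left side vanish. If $u_{xx}=0$, then
$u_{xy}^2=-\det\nabla^2u\le1$, and any $h$ will do. Condition (\ref{cone}) is open in
the point and convex in $h$. So a partition of unity gives a smooth function $h$ which
satisfies it near $D'$.

Let $\g_1$ be the integral curve of the vector field $(h,1)$, followed from $0$ until
it first meets $\p D'$. Since $y$ increases at unit rate, this takes time at most $R$,
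and by (\ref{quadrant}) the end point lies on $S'$. By (\ref{cone}) we have
$|(p\circ\g_1)'|<2$, so $\int_{\g_1}|dp|\le2R$. Exchanging the roles of $x$ and $y$, we
get a path $\g_2$ in $D'$ from $0$ to $S'$ with $\int_{\g_2}|dq|\le2R$. Since
$0<|\det\nabla^2u|\le1$, Lemma \ref{twopaths} gives a path $\Gamma$ with
$L_{\nabla u}(\Gamma)\le1+4R+2\operatorname{area}(D')$.
\end{proof}

\begin{lemma}\label{parabola}
Let $\psi:\R^2\to\R$ have the form $x+y^2$ in some affine coordinates. Let $V$ be an
open neighborhood of a point $z_*$, and let $u$ be admissible on
$$W=V\cap\{\psi>\psi(z_*)\}.$$
Then there are a compact set $Z\subset W$ and a constant $C'$ such that every point of
$W$ close enough to $z_*$ is joined to $Z$ by a path $\g$ in $W$ with
$L_{\nabla u}(\g)\le C'$.
\end{lemma}

\begin{proof}
By Lemma \ref{affine} we may assume that $\psi=x+y^2$ in the standard coordinates. For
$z_0=(x_0,y_0)$ and $t>0$, the affine bijection
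$$\Phi_{z_0,t}(x,y)=\bigl(x_0+tx-2y_0\sqrt t\,y,\ y_0+\sqrt t\,y\bigr)$$
sends $0$ to $z_0$ and satisfies $\psi\circ\Phi_{z_0,t}=\psi(z_0)+t\psi$. Using
$\Phi_{z_*,1}$, we may also assume that $z_*=0$. Fix $0<\ep<\frac1{20}$ such that $V$
contains the disc $\{|z|\le19\ep\}$, and set
$$Z=\{|z|\le19\ep,\ \psi\ge\ep^2\}.$$

Consider a point $z_0$ such that
\begin{equation}\label{step}
0<t=\psi(z_0)<\ep^2\qquad\mbox{and}\qquad|z_0|\le\ep+9\sqrt t,
\end{equation}
and let $\Phi=\Phi_{z_0,t}$. As $t<1$ and $|y_0|<1$, we have $\|d\Phi\|\le3\sqrt t$.
Hence $|z|\le\ep+18\sqrt t<19\ep$ on $\Phi(D)$. Moreover $\psi\circ\Phi=t(1+\psi)$ is
at least $t/2$ on $D$ and equals $4t$ on $S$. In particular $\Phi(D)\subset W$. By
Lemma \ref{cap}, there is a path in $W$ with $L_{\nabla u}\le3C\sqrt t$ from $z_0$ to a
point $z_1$ such that
$$\psi(z_1)=4t\qquad\mbox{and}\qquad|z_1|\le\ep+9\sqrt{4t}<19\ep.$$
So either $z_1\in Z$, or $z_1$ satisfies (\ref{step}) in its turn.

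Every point of $W-Z$ with $|z|\le\ep$ satisfies (\ref{step}). Starting from such a
point and repeating the step above, we reach $Z$ after finitely many steps. The values
of $\sqrt t$ double at each step and are less than $\ep$, so their sum is less than
$2\ep$. The whole path therefore has $L_{\nabla u}\le6C\ep$.
\end{proof}

We now return to $M$. A {\it segment} is a path in $M-\p M$, possibly constant, whose
image under $N$ is a spherical geodesic of length less than $\pi$. Since $N$ preserves
lengths, $d_\nu(N(P),N(Q))\le d_\be(P,Q)$ for all $P,Q\in M$. If $P$ and $Q$ are joined
by a segment, then both distances equal its length.

\begin{lemma}\label{triangle}
Suppose that $O$ is joined by segments to $P$ and to $Q$, and that
$$l=d_\be(O,P)+d_\be(O,Q)<\min\{\pi,\de(O)\}.$$
Then $P$ and $Q$ are joined by a segment.
\end{lemma}

\begin{proof}
If $N(O),N(P),N(Q)$ are linearly dependent, the two segments lie over one great circle.
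Then either together they form a segment, or, by uniqueness of lifts, one of them
contains the other.

Otherwise these three points lie in an open hemisphere. So they are the vertices of
$n(T)$ for a plane triangle $T$. The perimeter of $n(T)$ is at most $2l$. Hence the
points of its boundary, and therefore all its points, are within distance $l$ of
$N(O)$. Let $n(a)=N(O)$, and take $U$, $\si$ and $u$ from Lemmas \ref{lift} and
\ref{legendre}. The two sides of $T$ through $a$ lie in $U$, and $\si$ maps their other
ends to $P$ and $Q$. It is enough to prove that $T\subset U$, for then $\si$ maps the
third side to the required segment.

Choose affine coordinates $(\xi,\eta)$ in which $a=(1,0)$ and
$T=\{0\le\xi\le1-|\eta|\}$. For small $0<\ep<1$, the larger triangle
$T'=\{-\ep\le\xi\le1-|\eta|\}$ still has its two sides through $a$ in $U$, and
$n(T')\subset B_\nu(N(O),\de(O))$. The function
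$$\psi=\xi+\frac\ep4\,\eta^2$$
is nonnegative on $T$ and negative on the side $\xi=-\ep$ of $T'$. It decreases
strictly along every line segment from $a$ in $T'$, because its derivative along
$(1-s,ms)$ is $-1+\ep m^2s/2<0$ for $|m|\le1$ and $0\le s<2$.

Assume that $T\not\subset U$, and let $z_*$ be a maximum point of $\psi$ on the compact
set $T'-U$. Then $\psi(z_*)\ge0$, so $z_*$ is an interior point of $T'$. All points of
$T'$ with $\psi>\psi(z_*)$ belong to $U$, and these include the half-open line segment
$[a,z_*)$. We apply Lemma \ref{parabola} with $V$ the interior of $T'$. Together with
Lemma \ref{legendre}, it shows that $\si(z)$ stays at bounded $\al$-distance from the
compact set $\si(Z)$ as $z\to z_*$ along $[a,z_*)$.

Since $\al$ is complete, the path $\si|_{[a,z_*)}$ remains in a compact subset of $M$.
Its $\be$-length is $d_\nu(n(a),n(z_*))<\de(O)$. So it converges to a point of $M$, and
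this point is not on $\p M$. Thus $z_*\in U$, which is a contradiction.
\end{proof}

\begin{lemma}\label{distance}
If $d_\be(P,Q)<\min\{\pi,\de(P)/2\}$, then $d_\be(P,Q)=d_\nu(N(P),N(Q))$.
\end{lemma}

\begin{proof}
Join $P$ to $Q$ by a path of $\be$-length $l<\min\{\pi,\de(P)/2\}$. Along this path
$\de>l$. Each of its points has a neighborhood which $N$ maps diffeomorphically onto a
small spherical disc. So we can choose successive points $P=P_0,\dots,P_k=Q$ on the
path such that each $P_i$ is joined to $P_{i+1}$ by a segment. We have
$$d_\be(P_i,P)+d_\be(P_i,P_{i+1})\le l<\min\{\pi,\de(P_i)\}.$$
By induction and Lemma \ref{triangle}, $P$ is joined by a segment to every $P_i$, and
in particular to $Q$.
\end{proof}

\begin{lemma}\label{bounded}
We have $\de\le2\pi$ on $M$.
\end{lemma}

\begin{proof}
Suppose that $\de(P)>2\pi$, and let $E=\{Q\in M\mid d_\be(P,Q)=\pi\}$. As $d_\be$ is a
length metric, every $Q\in E$ is a limit of points of $B_\be(P,\pi)$. Lemma
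\ref{distance} and continuity give $N(Q)=-N(P)$. Since $N$ is locally injective, the
closed set $E$ is discrete, and so $M-E$ is connected. But on $M-E$ the function
$d_\be(P,\cdot)$ omits the value $\pi$, although it vanishes at $P$ and exceeds $2\pi$
on $\p M$. This is a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem A]
Since $\p M$ is compact, there is $0<\ep<1$ such that $\{\de\le6\ep\}$ is compact. We
claim that every ball $B_\be(P,\ep)$ is totally bounded and has finite $\be$-area. If
$\de(P)\le5\ep$, the ball lies in this compact set. If $\de(P)>5\ep$, any two points
$Q,Q'$ of the ball satisfy $d_\be(Q,Q')<2\ep<\min\{\pi,\de(Q)/2\}$. Then, by Lemma
\ref{distance}, $N$ embeds the ball isometrically in $S^2$. This proves the claim.

Set $M_j=\{\de\le j\ep/2\}$. The set $M_0=\p M$ is totally bounded. If $M_j$ is totally
bounded, cover it by finitely many balls of radius $\ep/4$. Every point of $M_{j+1}$ is
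at distance less than $3\ep/4$ from $M_j$, so the concentric balls of radius $\ep$
cover $M_{j+1}$. By the claim, $M_{j+1}$ is totally bounded and has finite $\be$-area.
By Lemma \ref{bounded}, $M_j=M$ for large $j$. Hence $A_\be(M)<+\infty$, and Theorem A
follows from (\ref{area}).
\end{proof}

\begin{proof}[\bf Proof of Corollary B]
Remove from $M$ the interior of a smooth compact domain which contains the given
compact set in its interior. What is left has finitely many components. Each of them is
complete and has compact boundary, so by Theorem A its area is at most
$\kappa^{-1}\int|K|<+\infty$.
\end{proof}

\begin{thebibliography}{GMT}

\bibitem[Al]{Al} Alexandrov, V., {\it Around Efimov's differential test for
homeomorphism}, arXiv:2006.15322.

\bibitem[BBI]{BBI} Burago, D., Burago, Yu., Ivanov, S., {\it A course in metric
geometry}, Graduate Studies in Mathematics {\bf 33}, Amer. Math. Soc., Providence, 2001.

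\bibitem[C-V]{CV} Cohn-Vossen, S., {\it Bendability of surfaces in the large}
(Russian), Uspekhi Mat. Nauk {\bf 1} (1936), 33--76.

\bibitem[Ef]{Ef} Efimov, N. V., {\it Generation of singularities on surfaces of
negative curvature} (Russian), Mat. Sbornik {\bf 64} (1964), 286--320.

\bibitem[EG]{EG} Evans, L. C., Gariepy, R. F., {\it Measure theory and fine properties
of functions}, CRC Press, Boca Raton, 1992.

\bibitem[GMT]{GMT} G\'alvez, J. A., Mart\'\i nez, A., Teruel, J. L., {\it Complete
surfaces with ends of non positive curvature}, arXiv:1405.0851.

\bibitem[HS]{HS} Hershberger, J., Snoeyink, J., {\it Computing minimum length paths of
a given homotopy class}, Comput. Geom. {\bf 4} (1994), 63--97.

\bibitem[Hi]{Hi} Hilbert, D., {\it Ueber Fl\"achen von constanter Gaussscher
Kr\"ummung}, Trans. Amer. Math. Soc. {\bf 2} (1901), 87--99.

\bibitem[Me]{Me} Mendon\c ca, S., {\it Complete negatively curved immersed ends in
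$\R^3$}, arXiv:1405.1280.

\bibitem[Mi]{Mi} Klotz Milnor, T., {\it Efimov's theorem about complete immersed
surfaces of negative curvature}, Advances in Mathematics {\bf 8} (1972), 474--543.

\bibitem[Sc]{Sc} Schlenker, J.-M., {\it Complete surfaces with negative extrinsic
curvature}, arXiv:math/9912101.

\end{thebibliography}

\end{document}
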